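\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Cl}{\mathrm{Cl}\,}
\newcommand{\Nm}{\mathrm{N}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fl}{\mathfrak{l}}

\begin{document}

\title[Simple Hecke modules via powers of theta series]{Producing large simple Hecke modules via powers of theta series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Lipnowski and Schaeffer, which converts a cyclic quotient of the class group of $\QQ(\sqrt{-N})$ into a large simple rational Hecke module of level $N$ and prime weight $p$.

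The original argument multiplies a weight $1$ form $f$ by the Hasse invariant, and then uses Galois representations to lift the product to characteristic zero. We work with the classical cusp form $f^p$, which needs no lifting. What remains is a computation with $q$-expansions that is the same for every $p$. For $p=2$ it also identifies an Atkin--Lehner eigenspace containing a simple module of the required size.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Large simple Hecke modules}

How large a simple Hecke submodule must $S_2(\Gamma_0(N);\QQ)$ contain?\footnote{Hecke modules of level $N$ are modules over the commutative $\QQ$-algebra generated by the $T_n$ with $(n,N)=1$, as in \cite{LS}.} The question amounts to asking how large a $\QQ$-simple factor the Jacobian $J_0(N)$ must have. For prime $N$, Lipnowski and Schaeffer \cite{LS} conjecture that such a submodule accounts for asymptotically half of the space, but the known bounds are far smaller.

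One line of attack is analytic. Serre \cite{Serre} deduced from the equidistribution of Hecke eigenvalues that the largest dimension tends to infinity. For odd $N$, Royer \cite{Royer} and Murty--Sinha \cite{MS} obtained a lower bound of order $\sqrt{\log\log N}$, which Bettin--Perret-Gentil--Radziwi\l\l{} \cite{BPR} raised to $\log\log N$. Kumar--Mondal--Ross--Xue \cite{KMRX} have recently proved bounds of the first kind for individual Atkin--Lehner eigenspaces.

The other line of attack uses congruences; see Dieulefait--Jim\'enez Urroz--Ribet \cite{DJR} and Billerey--Menares \cite{BM}. The main theorem of \cite{LS} belongs here, and gives an explicit bound in terms of a class group. The analytic method of \cite{BPR} recovers its $\log\log N$ corollary up to a constant, but does not give the theorem itself. We know of no earlier proof of that theorem other than the original one.

\subsection{Main result and methods}

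For a Dirichlet character $\psi$ modulo $N$ and a subring $R\subseteq\CC$, we write $S_k(N,\psi;R)$ for the classical cusp forms of weight $k$, level $N$ and character $\psi$ with Fourier coefficients in $R$. For $R=\QQ$ this agrees with the space of Katz forms used in \cite{LS}.

\begin{thm}\label{main}
Let $K$ be an imaginary quadratic field of discriminant $-N$, let $\varepsilon$ be its quadratic character modulo $N$, and let $p$ be a prime. Assume that $\Cl K$ surjects onto a cyclic group of order $r$, where $r>2$ and $p\nmid r$. Let $m$ be the least positive integer with $p^m\equiv\pm1\pmod r$.

Then $S_p(N,\varepsilon^p;\QQ)$ has a simple Hecke submodule of dimension at least $m$.
\end{thm}

The space in question is $S_2(\Gamma_0(N);\QQ)$ for $p=2$ and $S_p(N,\varepsilon;\QQ)$ for odd $p$. The theorem of Lipnowski and Schaeffer \cite[Theorem 1.4]{LS} is the case in which $N\equiv3\pmod4$ is squarefree, $p\nmid N$, and $m>2$. Indeed, for such $N$ the field $\QQ(\sqrt{-N})$ has discriminant $-N$, and $m>2$ forces $r>2$.

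The proof occupies \S\ref{proofsection}. Its first and last steps come from \cite{LS}. We start with a weight $1$ form $f$ having a Hecke eigenvalue $\zeta+\zeta^{-1}$, where $\zeta$ is a primitive $r$th root of unity, and we finish by noting that this number has degree $m$ modulo a prime above $p$. The simplification lies in the passage from weight $1$ to weight $p$, which is the bulk of the original proof. There, this passage has three stages:
\begin{itemize}
\item[i.] The reduction of $f$ is multiplied by the Hasse invariant, giving a Katz form of weight $p$ in characteristic $p$;
\item[ii.] The mod $p$ Galois representation of that form is shown to be absolutely irreducible and not induced from $\QQ(\sqrt{-1})$ or $\QQ(\sqrt{-3})$; and
\item[iii.] A lifting theorem in the style of Carayol's lemma, quoted from Khare, is applied to return to characteristic zero with the prescribed character.
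\end{itemize}
We replace all three by the observation that $f^p$ is a classical cusp form of exactly the required weight, level and character, and that modulo $p$ it is still a Hecke eigenvector. No Katz forms, Galois representations or lifting theorems are needed.

\begin{rem}
The Frobenius map $f\mapsto f^p$ from weight $1$ to weight $p$, and its compatibility with the Hecke operators away from $p$, are well known in the theory of mod $p$ modular forms. See Wiese \cite[\S2]{Wiese} and Edixhoven \cite[\S4]{Edixhoven}; the latter traces his methods to Katz and to a suggestion of Serre to Mestre. Our contribution is only to notice that this map, taken in characteristic zero, removes the lifting problem from the argument of \cite{LS}.

For $p\ge5$ one could also avoid that problem by multiplying $f$ by the Eisenstein series $E_{p-1}$, in the manner of Deligne--Serre \cite{DS}. No such form of level $1$ exists for $p=3$, or for the prime $p=2$ that bears on $J_0(N)$.
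\end{rem}

\section{Producing simple Hecke submodules from the $p$th power of a theta series}\label{proofsection}

We use three textbook facts, each of which also underlies the proof in \cite{LS}:
\begin{itemize}
\item (H) (Hecke; see \cite[Theorem 4.8.2]{Miyake}.) If $\chi$ is a character of $\Cl K$ with $\chi^2\ne1$, then $\sum_{\fa}\chi(\fa)q^{\Nm\fa}\in S_1(N,\varepsilon;\CC)$, where $\fa$ runs over the nonzero integral ideals of $K$.
\item (W) (Weber; see \cite[Theorems 7.7 and 9.12]{Cox}.) Every ideal class of $K$ contains infinitely many ideals of prime norm.
\item (I) (Integral structure; see \cite[\S12.3]{DI}.) If $k\ge2$ and $\psi^2=1$, then $S_k(N,\psi;\ZZ)$ has a $\ZZ$-basis that is a $\CC$-basis of $S_k(N,\psi;\CC)$.
\end{itemize}
Below, a Fourier coefficient whose index is not an integer is zero.

\begin{proof}[Proof of Theorem \ref{main}]
Let $\zeta\in\CC$ be a primitive $r$th root of unity, and put $R=\ZZ[\zeta]$ and $\lambda=\zeta+\zeta^{-1}$. By hypothesis there is a surjective character $\chi:\Cl K\to\langle\zeta\rangle$. By (W) there is a prime $\ell\nmid Np$ that splits in $K$ as $\fl\fl'$ with $\chi(\fl)=\zeta$, and hence $\chi(\fl')=\zeta^{-1}$. Since $\varepsilon(\ell)=1$, the operator $T_\ell$ acts on $S_p(N,\varepsilon^p;\CC)$ by
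\begin{equation}\label{hecke}
T_\ell\sum c_nq^n=\sum\bigl(c_{\ell n}+\ell^{p-1}c_{n/\ell}\bigr)q^n.
\end{equation}
It preserves the forms with integer coefficients, so by (I) its characteristic polynomial $P$ lies in $\ZZ[X]$.

\smallskip\noindent\emph{The congruence.} As $r>2$, (H) gives
\[f=\sum_{\fa}\chi(\fa)q^{\Nm\fa}=\sum_{n\ge1}a_nq^n\in S_1(N,\varepsilon;R),\qquad a_1=1.\]
An ideal of norm $\ell n$ is divisible by $\fl$ or by $\fl'$, and by both exactly when it is divisible by $(\ell)$. Inclusion--exclusion therefore yields
\begin{equation}\label{recursion}
a_{\ell n}=\zeta a_n+\zeta^{-1}a_n-a_{n/\ell}.
\end{equation}
Now consider
\[f^p=\sum b_nq^n=q^p+\cdots\in S_p(N,\varepsilon^p;R).\]
Modulo $pR$ we have $b_n\equiv a_{n/p}^p$ and $\ell^{p-1}\equiv1$, so
\[b_{\ell n}+\ell^{p-1}b_{n/\ell}\equiv\bigl(a_{\ell n/p}+a_{n/(\ell p)}\bigr)^p=\bigl(\lambda a_{n/p}\bigr)^p\equiv\lambda^pb_n.\]
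The middle equality is \eqref{recursion} when $p\mid n$, and reads $0=0$ otherwise. Thus $T_\ell(f^p)\equiv\lambda^pf^p$. Since \eqref{hecke} is $R$-linear on $R[[q]]$, we may iterate this congruence, and the Cayley--Hamilton theorem gives $0=P(T_\ell)(f^p)\equiv P(\lambda^p)f^p$. The coefficient of $q^p$ shows that
\begin{equation}\label{root}
P(\lambda^p)\equiv0\pmod{pR}.
\end{equation}

\smallskip\noindent\emph{The degree.} Let $z$ be the image of $\zeta^p$ in a residue field of $R$ of characteristic $p$. Because $p\nmid r$, the polynomial $X^r-1$ is separable over that field, and $z$ has order exactly $r$. The image of $\lambda^p$ is $\alpha=z+z^{-1}$. As the roots of $X^2-\alpha X+1$ are $z$ and $z^{-1}$,
\[\alpha^{p^j}=\alpha\iff z^{p^j}\in\{z,z^{-1}\}\iff p^j\equiv\pm1\pmod r.\]
Hence $\alpha$ has degree $m$ over $\FF_p$. By \eqref{root}, some monic irreducible factor $Q\in\ZZ[X]$ of $P$ vanishes at $\alpha$, so $\deg Q\ge m$.

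The kernel of $Q(T_\ell)$ on $S_p(N,\varepsilon^p;\QQ)$ is nonzero, and it is a Hecke submodule because the Hecke operators commute. Any simple submodule of this kernel is a nonzero vector space over the field $\QQ[X]/(Q)$, so its dimension over $\QQ$ is at least $m$.
\end{proof}

\begin{exam}
Take $N=71$ and $p=2$. The class group of $\QQ(\sqrt{-71})$ has order $r=7$, so $m=3$. The prime $3$ splits, and its factors are not principal because $x^2+xy+18y^2$ does not represent $3$. We may therefore use $\ell=3$. The minimal polynomial of $\lambda$ is $X^3+X^2-2X-1$, and the proof shows that its reduction $X^3+X^2+1$ divides, modulo $2$, the characteristic polynomial of $T_3$ on $S_2(\Gamma_0(71);\QQ)$. In particular $J_0(71)$ has a $\QQ$-simple factor of dimension at least $3$.
\end{exam}

\section{Locating the submodule in an Atkin--Lehner eigenspace}

The involution $(w_Ng)(\tau)=N^{-1}\tau^{-2}g\bigl(-\frac1{N\tau}\bigr)$ preserves $S_2(\Gamma_0(N);\QQ)$ and commutes with the $T_n$ for $(n,N)=1$. Its two eigenvalues cannot be told apart modulo $2$. Since $f^2$ is a form in characteristic zero, however, it can carry a sign, and we get the following supplement to Theorem \ref{main}.

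\begin{prop}
When $p=2$, the submodule in Theorem \ref{main} can be chosen so that $w_N$ acts on it as $-1$.
\end{prop}

\begin{proof}
For $A\in\Cl K$, let $\theta_A=1+2\sum_{\fa\in A}q^{\Nm\fa}$, the sum being over integral ideals. Since $\Cl K$ is nontrivial, the units of $K$ are $\pm1$, so $\theta_A$ is the theta series of a positive definite binary quadratic form of discriminant $-N$. Poisson summation gives the usual inversion formula
\[\theta_A\bigl(-\tfrac1{N\tau}\bigr)=-i\sqrt N\,\tau\,\theta_A(\tau).\]
The same formula holds for $f=\frac12\sum_A\chi(A)\theta_A$, and squaring it gives $w_N(f^2)=-f^2$. Thus $f^2\in V\otimes\CC$, where $V$ is the kernel of $w_N+1$ on $S_2(\Gamma_0(N);\QQ)$. The characteristic polynomial of $T_\ell$ on $V$ is a monic rational factor of $P$, so it lies in $\ZZ[X]$. The proof of Theorem \ref{main} now applies with this polynomial in place of $P$ and with $V$ in place of the full space.
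\end{proof}

\end{document}
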